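\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\noindent\textbf{Condensation of super-rotating barotropic flow on a massive sphere with all vorticity moments fixed -- universal critical temperature and order of the transition}

\medskip
\noindent Claude. Autonomous unpublished manuscript

\medskip
\noindent Abstract

\smallskip
Lim's spherical model for a barotropic fluid coupled to a massive sphere fixes the relative enstrophy $Q$ and condenses at the inverse temperature $\beta_c=-2/Q$. We treat the lattice model in which the whole distribution of relative vorticity is fixed. For every bounded distribution we prove that spontaneous rotation begins at exactly $\beta_c=-2/Q$ and that the transition is of second order. The critical equation of state is obtained explicitly, and the higher moments enter it only through the kurtosis minus the squared skewness. On a spinning sphere every equilibrium is zonal. It super-rotates at all latitudes at negative temperature and sub-rotates at all latitudes at positive temperature. For two classes of distributions, which include all two-level distributions and the uniform one, we also prove that the equilibrium is unique up to symmetry at every temperature and spin, and that there is no other phase transition. The main tool is a lower bound $-\log(1-2E/Q)$ on the entropy lost by a macrostate of energy $E$.

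\section{Introduction}

A thin layer of incompressible, inviscid fluid covers a solid sphere that turns at the rate $\Omega$. The sphere is so heavy that it can give energy and angular momentum to the fluid, or take them away, without changing its own motion. We ask when the fluid, in statistical equilibrium with this reservoir, organizes itself into a flow that outruns the sphere.

Lim \cite{Lim} studied this question in a spherical model, which is canonical in the kinetic energy and microcanonical in the relative enstrophy $Q$. His main theorem gives a negative critical inverse temperature, whose value is $\beta_c=-2/Q$, and a super-rotating condensate without tilt beyond it. The model is solvable because every vorticity moment above the second is discarded. An ideal fluid conserves all of these moments (the Casimirs), and the theory that retains them is that of Miller \cite{Miller} and Robert and Sommeria \cite{RS}.

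It is not evident that Lim's conclusions survive in that theory. Corvellec and Bouchet \cite{CB} showed, for energy--Casimir problems, that an arbitrarily small quartic term can make the transition discontinuous and displace it from the linear threshold. On the sphere the quadratic theory is worked out in \cite{HDCP,Herbert}. Higher moments have been treated by expansions \cite{CS,QM} and numerically \cite{RI}. Global results are known for point vortices of one sign \cite{CK,Lin}. We know of no earlier determination of the transition point, or of its order, for a general vorticity distribution.

We fix an arbitrary bounded distribution of vorticity and prove three theorems. Theorem 1 shows that the critical inverse temperature is still $-2/Q$ and that the ordered flow is still super-rotating and without tilt. Theorem 2 gives the complete phase diagram for two classes of distributions. Theorem 3 gives the critical equation of state for every distribution. Whether Theorem 2 extends to all distributions is left open.

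\section{Energy and angular momentum of the fluid layer}

Let $dx$ be the area measure on $S^2$, normalized to total mass one, and let $z=\cos\theta$, where $\theta$ is the co-latitude. For a relative vorticity $\omega$ of mean zero put $G\omega=(-\Delta)^{-1}\omega$. The operator $G$ has eigenvalues $1/l(l+1)$, $l\geq1$. Its kernel is $-\log(1-x\cdot y)$ up to an additive constant, so it is bounded from $L^2$ to $L^\infty$. Up to a constant, the kinetic energy in the rest frame is, as in \cite{Lim},
\[
H=E+\Omega L,\qquad E=\frac12\int\omega\,G\omega\,dx,\qquad L=\int\omega z\,dx .
\]
Here $E$ is the relative kinetic energy and $L$ is the relative angular momentum. Exchanging the poles reverses the sign of $\Omega$, so we take $\Omega\geq0$ in the proofs.

For zonal flows we use
\[
u=\frac{1+z}{2},\qquad e(u)=u(1-u),\qquad M(u)=\int_u^1\omega .
\]
The coordinate $u$ is uniformly distributed on $[0,1]$, and $\Delta=\partial_u e\,\partial_u$. Hence
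\begin{equation}
(G\omega)'=\frac Me,\qquad 2E=\int_0^1\frac{M^2}{e}\,du,\qquad L=2\int_0^1M\,du . \label{zonal}
\end{equation}
The angular velocity of the fluid relative to the sphere is $M/2e$. Thus $M(u)>0$ means super-rotation at the latitude $u$, and $M(u)<0$ means sub-rotation. Since $1/e=1/u+1/(1-u)$,
\begin{equation}
\frac{M(u)}{e(u)}=\int_0^1\big[\omega(u+r(1-u))-\omega(ru)\big]\,dr . \label{avg}
\end{equation}
So $|M/e|\leq2\|\omega\|_\infty$, and $M/e$ is as smooth on $[0,1]$ as $\omega$ is. It is strictly positive on $[0,1]$ if $\omega$ is continuous, nondecreasing and not constant.

Let $\omega^*$ be the zonal rearrangement of a bounded $\omega$ that is nondecreasing in $u$. We use two classical inequalities:
\begin{equation}
E(\omega)\leq E(\omega^*),\qquad L(\omega)\leq L(\omega^*). \label{rearr}
\end{equation}
The first is the Riesz inequality on the sphere \cite{BT}. Because the kernel decreases strictly with distance, equality holds only if $\omega$ is a rotated copy of $\omega^*$ \cite{BS}. The second is the Hardy--Littlewood inequality, with equality only if $\omega=\omega^*$.

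\section{Statistical mechanics and the vorticity distribution}

Let $\mu$ be a compactly supported probability measure on the line, with mean zero and variance $Q>0$. Let $a$ be the maximum of $|s|$ on its support. Divide $S^2$ into $N$ cells of equal area whose maximal diameter tends to zero. Choose $s_1,\dots,s_N\in[-a,a]$ with sum zero, so that their empirical distribution converges to $\mu$.

A microstate is a permutation $\tau$. Its vorticity field $\omega_\tau$ equals $s_{\tau(j)}$ on the $j$th cell. All vorticity moments are therefore fixed, while $E$ and $L$ fluctuate. The partition function is
\[
Z_N=\frac1{N!}\sum_\tau\exp\big(-\beta NH(\omega_\tau)\big),\qquad\beta\in\mathbb R .
\]
Our $\beta$ is the scaled inverse temperature $\beta'$ of \cite{Lim}.

A macrostate is the law $\pi$ of a pair $(X,\sigma)$ in which $X$ is uniform on $S^2$ and $\sigma$ has law $\mu$. Its mean vorticity is $\omega(x)=\Ex[\sigma\mid X=x]$. If $\pi$ has density $\rho$ with respect to $dx\otimes\mu$, its loss of entropy is
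\[
I(\pi)=\iint\rho\log\rho\;dx\,d\mu ,
\]
and otherwise $I=\infty$. The loss vanishes only for the \emph{mixed state} $\rho=1$. We call $\pi$ zonal if $\rho=\rho(u,s)$, and then write $U=u(X)$.

The empirical measure of the pairs (cell position, vorticity) under a uniformly random permutation obeys the large deviation principle with speed $N$ and rate $I$. This follows by contraction from Theorem 1 of \cite{Tr}; see also \cite{MR}. Spreading each atom over its cell changes the empirical measure by a vanishing amount and makes its first marginal $dx$. On measures with this marginal, $E$ and $L$ are weakly continuous because $G$ is compact. Varadhan's lemma gives, for all $\beta$ and $\Omega$,
\[
-\lim_{N\to\infty}\frac1N\log Z_N=\Phi_*(\beta,\Omega):=\min_\pi\Phi(\pi),\qquad\Phi=I+\beta(E+\Omega L).
\]
The Gibbs measures concentrate exponentially near the minimizers, which we call \emph{equilibria}. The free energy per site is $\Phi_*/\beta$.

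The set of macrostates is weakly compact and $I$ is lower semicontinuous. Hence, when $(\beta,\Omega)$ converges, equilibria converge along subsequences to equilibria of the limiting parameters. From now on we write
\[
b=-\beta,\qquad h=2b\Omega,\qquad\beta_c=-\frac2Q,\qquad t=\frac{\beta}{\beta_c}=\frac{bQ}2 .
\]

\section{Solution of the model for $\Omega\geq0$}

\subsection{Reduction to zonal macrostates}

For $\beta\geq0$ the functional $\Phi$ is strictly convex. The equilibrium is then unique, and so it is zonal.

For $\beta<0$ we rearrange. Given $\pi$, there is a measure preserving map $v:S^2\to[0,1]$ with $\omega=\omega^*\circ v$ \cite{Ryff}. Let $\pi^*$ be the zonal macrostate in which $(U,\sigma)$ has the law of $(v(X),\sigma)$. Its mean vorticity is $\omega^*$, and Jensen's inequality gives $I(\pi^*)\leq I(\pi)$. By (\ref{rearr}), none of the three terms of $\Phi$ increases when $\pi$ is replaced by $\pi^*$.

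At an equilibrium all three must be unchanged. So $\omega=\omega^*$ if $\Omega>0$, and the same holds after a rotation if $\Omega=0$. We may then take $v=u$, which makes $\pi^*$ the average of $\pi$ over longitude. Strict convexity of $I$ gives $\pi=\pi^*$. Thus \emph{at negative temperature every equilibrium is zonal with nondecreasing vorticity}, after a rotation in the case $\Omega=0$.

\subsection{Equations of state and their linearization}

For a bounded function $g$ on $[0,1]$ put $f(u)=\int_0^ug$. There is exactly one zonal macrostate $\pi_g$ with a density of the form
\begin{equation}
\rho(u,s)=\exp\big(sf(u)-\alpha(s)-c(u)\big). \label{gibbs}
\end{equation}
This is the solvability of the Schr\"odinger system for a kernel bounded between positive constants \cite{CaL}. The bounded potentials $\alpha$ and $c$ are unique once we require $\int\alpha\,d\mu=0$. The marginal conditions read
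\begin{equation}
c(u)=\log\int\exp(sf(u)-\alpha(s))\,d\mu,\qquad
\alpha(s)=\log\int_0^1\exp(sf(u)-c(u))\,du . \label{pot}
\end{equation}
The second formula extends $\alpha$ to a smooth convex function on the line, with $\alpha''>0$ if $f$ is not constant. Let $\omega$, $V>0$ and $\kappa$ be the mean, variance and third central moment of $\sigma$ given $U=u$. Then
\begin{equation}
c'=\omega g,\qquad\omega'=Vg,\qquad V'=\kappa g . \label{der}
\end{equation}
For any zonal macrostate, $I-\int f\omega$ exceeds its value at $\pi_g$ by the relative entropy with respect to $\pi_g$. So $\pi_g$ is the unique minimizer of this functional.

Let $\pi$ be a zonal equilibrium, and put $g=h+bM/e$. By (\ref{zonal}), $f=b(G\omega+\Omega z)$ up to a constant. Move from $\pi$ along a segment towards any other zonal macrostate, and use the convexity of $I$. This shows that $\pi$ minimizes $I-\int f\omega$ with $f$ held fixed. Hence $\pi=\pi_g$, the function $g$ is continuous, and it solves the equation of state
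\begin{equation}
g=\cT g,\qquad\cT g:=h+\frac{bM[g]}{e}, \label{state}
\end{equation}
where $M[g]$ is computed from $\pi_g$. By (\ref{avg}) and (\ref{der}), $\cT$ maps bounded sets of $C[0,1]$ into bounded sets of $C^1[0,1]$, so it is compact. Repeating this argument shows that its fixed points are smooth on $[0,1]$.

The map $\cT$ is also real-analytic. To see this, eliminate $c$ by (\ref{pot}). The remaining condition $\int\rho\,du=1$ is an analytic equation for $\alpha$ in the space of continuous functions on the support of $\mu$ with mean zero. Its derivative is
\[
\dot\alpha\mapsto-\dot\alpha+\Ex\big[\,\Ex[\dot\alpha(\sigma)\mid U]\;\big|\;\sigma\big].
\]
The second term is a compact Markov operator with positive kernel, which fixes only constants. The derivative is therefore invertible, and the implicit function theorem applies.

Let dots denote derivatives in a direction $\dot g$, and put $\eta=\int_0^u\dot g$. The function $\dot\rho/\rho=s\eta-\dot\alpha-\dot c$ has conditional mean zero given $U$, and also given $\sigma$. Consequently
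\begin{equation}
\cR(\dot g):=\iint\frac{\dot\rho^2}{\rho}\,du\,d\mu=\int_0^1\dot M\dot g\,du
=\min_{A,B}\Ex\big(\sigma\eta(U)-A(\sigma)-B(U)\big)^2 . \label{R}
\end{equation}
We call a fixed point of (\ref{state}) \emph{stable} if
\begin{equation}
b\,\cR(\dot g)<\int_0^1e\,\dot g^2\,du\qquad\text{for all }\dot g\in C[0,1],\ \dot g\neq0 . \label{stable}
\end{equation}
If $\cT'(g)\dot g=\lambda\dot g$ with $\lambda$ real, then $\lambda\int e\dot g^2=b\cR(\dot g)$. So at a stable fixed point $\cT'(g)$ has no real eigenvalue $\lambda\geq1$, and $g$ lies on a locally unique analytic branch of fixed points.

This gives a \emph{continuation principle}. Suppose that at some $(\beta,\Omega)$ the equilibrium is unique and stable. By compactness, the zonal equilibria at nearby parameters have $g$ uniformly close to it, so they lie on the branch. Hence the equilibrium and $\Phi_*$ are real-analytic near that point.

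\subsection{Negative critical temperature}

At the mixed state $g=0$ we have $\dot\omega=Q(\eta-\int\eta)$. Since the first nonzero eigenvalue of $-\Delta$ is $2$,
\[
\cR(\dot g)=Q\Var\eta(U)\leq\frac Q2\int e\dot g^2 .
\]
So for $\Omega=0$ the mixed state is stable when $t<1$. This local fact does not prevent a distant macrostate from having a lower value of $\Phi$. The following inequality does.

\medskip
\noindent\textbf{Lemma 1:} \textit{Every macrostate satisfies}
\begin{equation}
I\ \geq\ -\log\Big(1-\frac{2E}{Q}\Big). \label{main}
\end{equation}

\noindent\textit{Proof.} Replacing $\pi$ by $\pi^*$, we may assume that $\pi$ is zonal. We may also assume $I<\infty$. Let $F_s(u)=\int_0^u\rho(u',s)\,du'$ be the distribution function of $U$ given $\sigma=s$. Both $F_\sigma(U)$ and $U$ are uniform on $[0,1]$. Therefore $\Ex\log e(F_\sigma(U))=\Ex\log e(U)=-2$, and
\[
I=-\Ex\log\frac{e(F_\sigma(U))}{\rho(U,\sigma)\,e(U)} .
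\]
Given $U=u$, the law of $\sigma$ is $\rho(u,s)\,d\mu(s)$. Jensen's inequality for this law yields
\[
I\geq-\int_0^1\log\Big(\frac1{e(u)}\int F_s(u)\big(1-F_s(u)\big)\,d\mu(s)\Big)du .
\]
Now $\int F_s(u)\,d\mu=u$ and $\int sF_s(u)\,d\mu=-M(u)$. By the Cauchy--Schwarz inequality, the variance of $s\mapsto F_s(u)$ under $\mu$ is at least $M^2/Q$. The inner integral equals $e$ minus this variance. Hence
\[
I\geq-\int_0^1\log\Big(1-\frac{M^2}{Qe}\Big)du\geq-\log\Big(1-\frac1Q\int_0^1\frac{M^2}{e}\,du\Big),
\]
which is (\ref{main}) by (\ref{zonal}). $\Box$

\medskip
The weaker bound $I\geq2E/Q$ can also be obtained from the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL,Be}, the dual of Onofri's inequality, by applying it to each vorticity level and then using Cauchy--Schwarz. The gain in (\ref{main}) comes from the condition that the levels together fill the sphere uniformly.

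Let $\Omega=0$ and put $y=2E/Q$. Lemma 1 gives
\begin{equation}
\Phi\geq-\log(1-y)-ty\geq(1-t)y+\tfrac12y^2 . \label{lower}
\end{equation}
An equilibrium has $\Phi\leq0$, by comparison with the mixed state. If $t\leq1$, this forces $y=0$ and then $I=0$.

If $t>1$, put $Y=\sqrt3\,z$. The trial density $1+\varepsilon sY$ has $\Phi=\frac12(1-t)Q\varepsilon^2+O(\varepsilon^3)$, which is negative for small $\varepsilon$. So $\Phi_*<0$, and every equilibrium has $E>0$. From (\ref{lower}) we also get $y\leq2(t-1)$ and $\Phi_*\geq1-t+\log t$. After a rotation the vorticity is nondecreasing and not constant, so $M/e>0$ on $[0,1]$.

Now let $\Omega>0$ and $\beta<0$. The vorticity is nondecreasing, so $M\geq0$ and $g\geq h>0$. By (\ref{der}) we have $\omega'>0$, and again $M/e>0$ on $[0,1]$. As $\Omega\downarrow0$ these equilibria converge along subsequences to zonal, nondecreasing equilibria for $\Omega=0$. Those have $L=0$ if $t\leq1$ and $L>0$ if $t>1$.

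For $t<1$ the continuation principle applies at $\Omega=0$. A constant $\dot g$ gives $\dot M=Q\dot ge/2$. So the derivative of (\ref{state}) with respect to $\Omega$ has the solution $\dot g=2b/(1-t)$, and $\dot L=Q\dot g/6$.

We collect these conclusions.

\medskip
\noindent\textbf{Theorem 1:} \textit{Let $\mu$ be any compactly supported vorticity distribution with mean zero and enstrophy $Q>0$. Put $\beta_c=-2/Q$ and $t=\beta/\beta_c$.}

(A) \textit{Let $\Omega=0$. For $\beta\geq\beta_c$ the mixed state is the only equilibrium, and $\Phi_*=0$. For $\beta<\beta_c$ every equilibrium is symmetric about some axis, turns in the same sense about that axis at all latitudes, and satisfies}
\[
0<E\leq Q(t-1),\qquad 1-t+\log t\leq\Phi_*<0 .
\]
\textit{In particular the transition is continuous, uniformly in $\mu$.}

(B) \textit{For all $\Omega>0$ and $\beta<0$, every equilibrium is zonal about the axis of the sphere. Its vorticity increases strictly northwards, and it super-rotates at every latitude.}

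(C) \textit{Let $\Omega\downarrow0$ at fixed $\beta$. If $\beta<\beta_c$, then $\liminf L>0$ for any choice of equilibria. If $\beta\geq\beta_c$, then $L\to0$, and for $\beta>\beta_c$}
\[
L=-\frac{2\beta Q}{3(2+\beta Q)}\,\Omega+O(\Omega^2).
\]

\noindent\textbf{Remark 1:} \textsl{In \cite{Lim} a disordered phase with $L=0$ is retained for $\Omega>0$ and small $|\beta|$, the equation of state for the ground mode being imposed only in the ordered phase. By (B) and the next subsection, the present model has no such phase. For a spinning sphere the sharp meaning of $\beta_c$ is (C): it is the point beyond which an arbitrarily slow spin sustains a finite super-rotation.}

\medskip
\noindent\textbf{Remark 2:} \textsl{The analogue of Theorem 1 fails on the flat square torus of unit area. There the mixed state is locally stable up to $bQ=4\pi^2$. Take the two levels $1-\varepsilon$ and $-\varepsilon$, and let the first fill a disc of area $\varepsilon$. As $\varepsilon\to0$, we have $Q\sim\varepsilon$, $I\sim\varepsilon\log(1/\varepsilon)$ and $E\sim\varepsilon^2\log(1/\varepsilon)/8\pi$. This state has $\Phi<0$ once $bQ>8\pi+o(1)$, which is before the linear threshold.}

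\subsection{Positive temperature}

For $\beta\geq0$ the equilibrium is unique, and (\ref{stable}) holds because $b\leq0$. By the continuation principle, the equilibrium and $\Phi_*$ are analytic at every point with $\beta\geq0$.

Let $\beta>0$ and $\Omega>0$. Equations (\ref{der}) and (\ref{state}) give
\[
M''=\beta V\Big(\frac Me+2\Omega\Big),\qquad M(0)=M(1)=0 .
\]
If $M$ were nonnegative somewhere in $(0,1)$, it would have a nonnegative interior maximum. The equation gives $M''>0$ at that point, which is impossible. Thus, for every $\mu$, \emph{the fluid sub-rotates at every latitude at all positive temperatures, and there is no phase transition at positive temperature.}

\section{Proof of uniqueness and absence of further transitions}

Theorem 1 leaves room for further transitions at negative temperature, where $\Phi$ need not be convex. We exclude them for two classes of distributions of mean zero.

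\medskip
\noindent\textbf{Class I.} The measure $\mu$ has a density $p(s)=\exp(-W(s^2))$ on $[-a,a]$, where $W$ is convex and continuous on $[0,a^2]$. Examples are the uniform law, which is the vorticity distribution of a solid-body rotation, and truncated Gaussian and quartic double-well laws.

\medskip
\noindent\textbf{Class II.} The measure $\mu$ gives weights $p_j>0$ to equally spaced levels $s_j=s_0+j\delta$, $0\leq j\leq n$, and $p_j^2\geq4p_{j-1}p_{j+1}$ for $0<j<n$. This includes every two-level distribution. It also includes patches of vorticity $\pm\delta$ in an irrotational background that covers at least half of the sphere.

\medskip
Throughout this section $b>0$ and $h\geq0$. A \emph{positive fixed point} is a solution of (\ref{state}) with $g>0$ on $[0,1]$. Part (1) shows that there is at most one, provided all of them are stable. Parts (2) and (3) prove stability in the two classes.

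\subsection{(1) stability implies uniqueness}

Let $h>0$, and consider the bounded open convex set
\[
O=\{g\in C[0,1]:\ 0<g<h+2ab+1\}.
\]
If $g\geq0$, then $\omega$ is nondecreasing, and (\ref{avg}) gives $h\leq\cT g\leq h+2ab$. So $\cT$ maps the closure of $O$ into $O$, and $O$ contains every positive fixed point. The Leray--Schauder degree of $\mathrm{id}-\cT$ on $O$ is therefore $1$.

A fixed point at which $1$ is not an eigenvalue of $\cT'$ is isolated. Its index is $(-1)^j$, where $j$ counts the real eigenvalues greater than $1$ with algebraic multiplicity \cite{De}. Every stable fixed point thus has index $1$, so there is exactly one.

For $h=0$, two distinct stable positive fixed points would continue to distinct positive fixed points for small $h>0$. So there is at most one in that case too.

\subsection{(2) positive fixed points are stable in Class I}

Put
\[
T(s)=\int_s^ar\,p(r)\,dr,\qquad T_1(s)=\int_s^ar\,T(r)\,dr .
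\]
Both functions are even, positive on $(-a,a)$ and zero at $\pm a$. In the variable $s^2/2$, the function $p$ is log-concave, and $T$ and $T_1$ are its first and second tail integrals. Tail integrals preserve log-concavity by Pr\'ekopa's theorem. So $T_1$ is log-concave in that variable, which means
\begin{equation}
p\,T_1\leq T^2 . \label{lc}
\end{equation}

The ratio $T/p$ is the Stein kernel of $\mu$, and the Poincar\'e inequality for $\mu$ with this weight is known \cite{Sa}. We need the same weight to work after a log-concave change of measure.

\medskip
\noindent\textbf{Lemma 2:} \textit{Let $\ell$ be smooth on $[-a,a]$ with $\ell''<0$, and let $p\exp\ell$ be a probability density. For every nonconstant $\varphi\in C^1[-a,a]$, the variance under this density satisfies}
\[
\Var\varphi<\int_{-a}^a\varphi'^2\,T\exp\ell\;ds .
\]

\noindent\textit{Proof.} Subtract the mean from $\varphi$. Put
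\[
\zeta=\exp(-\ell),\qquad y(s)=\frac1{T(s)}\int_s^a\frac{\varphi\,p}{\zeta}\,dr .
\]
The function $y$ is bounded, because both the integral and $T$ vanish at $\pm a$ and the zeros of $T$ are simple. It is not identically zero. We have $\Var\varphi=\int\zeta\,((Ty)')^2/p$. Using $T'=-sp$ and $T_1'=-sT$, differentiation gives
\[
\frac{\zeta((Ty)')^2}{p}-\zeta Ty^2
=\frac{\zeta T^2}{p}y'^2+2T_1\zeta'yy'+T_1\zeta''y^2-\big[(\zeta sT+\zeta'T_1)y^2\big]' .
\]
By (\ref{lc}), the first three terms on the right add up to at least
\[
\zeta T_1\big[(y'-\ell'y)^2-\ell''y^2\big].
\]
The last term integrates to zero. Hence $\int\zeta Ty^2<\Var\varphi$. Finally, integration by parts gives
\[
\Var\varphi=\int Ty\,\varphi'\leq\Big(\int\zeta Ty^2\Big)^{1/2}\Big(\int\frac{T\varphi'^2}{\zeta}\Big)^{1/2},
\]
and the lemma follows. $\Box$

\medskip
Let $g$ be a positive fixed point. Since $\alpha''>0$, Lemma 2 applies to $\ell=\log\rho(u,\cdot)$ for each $u$. (Convexity of Schr\"odinger potentials is combined with variance inequalities in a similar way in \cite{CP}.) Let $\dot g\neq0$. In (\ref{R}) choose $A$ with $A'(s)=\Ex[\eta(U)\mid\sigma=s]$, and optimize over $B$. Since $\eta$ is not constant, $s\mapsto s\eta(u)-A(s)$ is nonconstant for a set of $u$ of positive measure. Lemma 2 then gives
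\begin{equation}
\cR(\dot g)<\int_{-a}^aT(s)\Var\big(\eta(U)\mid\sigma=s\big)\,ds . \label{step}
\end{equation}

The kernel $C_s(u,u')=\Cov(1_{U>u},1_{U>u'}\mid\sigma=s)$ is symmetric and nonnegative. Therefore
\begin{align*}
\Var(\eta(U)\mid\sigma=s)&=\iint C_s(u,u')\,\dot g(u)\dot g(u')\,du\,du'\\
&\leq\iint C_s(u,u')\,\frac{\dot g(u)^2}{g(u)}\,g(u')\,du\,du' .
\end{align*}
By (\ref{gibbs}),
\[
\int C_s(u,u')g(u')\,du'=\Cov(1_{U>u},f(U)\mid\sigma=s)=\partial_s\,\mathbb P(U>u\mid\sigma=s).
\]
An integration by parts in $s$ gives
\[
\int T(s)\,\partial_s\,\mathbb P(U>u\mid\sigma=s)\,ds=\Ex[\sigma1_{U>u}]=M(u).
\]
Inserting these formulas in (\ref{step}) yields $\cR(\dot g)<\int M\dot g^2/g$. At a fixed point $bM=e(g-h)\leq eg$, so (\ref{stable}) holds.

\subsection{(3) positive fixed points are stable in Class II}

Let $g$ be a positive fixed point, and write $\rho_j(u)=\rho(u,s_j)$. Because $\alpha$ is convex, the conditional weights $p_j\rho_j(u)$ satisfy the same inequalities as the $p_j$. Hutchinson's theorem \cite{Hu} states that a polynomial whose positive coefficients satisfy these inequalities has only real zeros. The conditional generating function therefore splits into linear factors with positive coefficients. Given $U=u$, the variable $(\sigma-s_0)/\delta$ is thus distributed as a sum of independent Bernoulli variables. For each of them the third central moment is at most the variance in absolute value, so
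\begin{equation}
|\kappa|\leq\delta V . \label{kappa}
\end{equation}

Next put $P=eg=bM+he$ and $q=g'/g^2$. By (\ref{der}),
\begin{equation}
P''=-bVg-2h . \label{P}
\end{equation}
Expanding $(eg)''$ and dividing by $g$ turns this into
\[
Pq'+2P'q+bV-2+\frac{2h}{g}=0 .
\]
Differentiate once more, and use (\ref{P}) and $V'=\kappa g$. The result is
\begin{equation}
Pq''+3P'q'=(2bVg+6h)\,q-b\kappa g . \label{q}
\end{equation}

The left side is nonpositive at any maximum of $q$ on $[0,1]$. This is clear in the interior. At $u=0$ we have $P=0$, $P'>0$ and $q'\leq0$, and at $u=1$ we have $P=0$, $P'<0$ and $q'\geq0$. So at a positive maximum $2Vq\leq\kappa$. In the same way $2Vq\geq\kappa$ at a negative minimum. With (\ref{kappa}) we obtain $2|q|\leq\delta$ on $[0,1]$.

Put $d_j=s_j-\omega$. The spacing of the levels gives $(\sigma-s_j)^2\geq\delta|\sigma-s_j|$. Taking conditional expectations,
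\begin{equation}
d_j^2+V\geq\delta|d_j|\geq2qd_j . \label{gap}
\end{equation}

Now let $\dot g\neq0$, and put
\[
X_j(u)=\int_u^1\dot\rho_j,\qquad\chi_j=\frac{X_j}{\sqrt{\rho_j}} .
\]
The marginal conditions say that each $X_j$ vanishes at both ends and that $\sum p_jX_j=0$. Hence $\dot M=\sum p_jd_jX_j$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\dot M^2\leq V\sum_jp_j\chi_j^2 . \label{cs}
\end{equation}
We have $(\log\rho_j)'=d_jg$ and $(\log\rho_j)''=(qd_j-V)g^2$. Integration by parts and (\ref{gap}) give
\[
\int\frac{X_j'^2}{\rho_j}=\int\chi_j'^2+\frac14\int g^2\big(d_j^2-2qd_j+2V\big)\chi_j^2
\geq\int\chi_j'^2+\frac14\int g^2V\chi_j^2 .
\]
The function $P$ is positive on $(0,1)$ and has simple zeros at the ends. So, by (\ref{P}),
\[
\int\chi_j'^2=\int P^2\Big[\Big(\frac{\chi_j}P\Big)'\Big]^2-\int\frac{P''}P\chi_j^2\geq b\int\frac Ve\chi_j^2 .
\]

If all $\chi_j$ vanish, then $\cR=0$ and (\ref{stable}) is trivial. Otherwise we sum over $j$ with weights $p_j$ and use (\ref{cs}), which gives $\cR>b\int\dot M^2/e$. By (\ref{R}),
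\[
\cR^2=\Big(\int\dot M\dot g\Big)^2\leq\int\frac{\dot M^2}e\int e\dot g^2<\frac{\cR}{b}\int e\dot g^2 ,
\]
and this is (\ref{stable}).

\medskip
The three parts yield the phase diagram.

\medskip
\noindent\textbf{Theorem 2:} \textit{Let $\mu$ belong to Class I or Class II.}

(A) \textit{For $\Omega\neq0$ the equilibrium is unique at every $\beta$. For $\Omega=0$ and $\beta<\beta_c$ it is unique up to rotation, and its profile is analytic in $\beta$.}

(B) \textit{The set of points of the $(\beta,\Omega)$ plane at which $\Phi_*$ fails to be real-analytic is exactly the half-line $\Omega=0$, $\beta\leq-2/Q$.}

(C) \textit{Let $E_{\max}=\sup\{E:I<\infty\}$. For every energy in $(0,E_{\max})$, the macrostate of maximal entropy at that energy, with angular momentum left free, is unique up to rotation. It is the equilibrium for $\Omega=0$ and some $\beta<\beta_c$.}

\medskip
\noindent\textit{Proof.} For $\beta\geq0$ uniqueness was shown in Section 4. In the remaining cases of (A), Theorem 1 shows that each equilibrium gives a positive fixed point, after a rotation if necessary. Parts (1)--(3) show that this fixed point is unique and stable, which proves (A).

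The continuation principle now gives analyticity off the half-line. For $\beta<\beta_c$, an equilibrium for $\Omega=0$, aligned with either pole, shows that $\Phi_*(\beta,\Omega)\leq\Phi_*(\beta,0)-bL_0|\Omega|$ with $L_0>0$. So $\Phi_*$ is not differentiable there. The singular set is closed, and (B) follows.

For $\Omega=0$ the equilibrium energy $E(\beta)$ is continuous on $(-\infty,\beta_c]$ and vanishes at $\beta_c$. Comparison with any macrostate $\pi$ gives $E(\beta)\geq E(\pi)-I(\pi)/b$, so $E(\beta)\to E_{\max}$ as $\beta\to-\infty$. Every energy in $(0,E_{\max})$ therefore equals some $E(\beta)$. The minimizers of $I$ at that energy are exactly the equilibria at $\beta$, which proves (C). $\Box$

\section{Solution near the critical point and for $\Omega=0$}

We return to an arbitrary $\mu$. Its skewness and kurtosis are
\[
\gamma=Q^{-3/2}\int s^3\,d\mu,\qquad k=Q^{-2}\int s^4\,d\mu .
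\]
Define
\[
K=2+k-\gamma^2,\qquad m=\sqrt{3/Q}\;L,\qquad\nu=\frac{2t\,\Omega}{\sqrt{3Q}} .
\]
When $\Omega=0$ we first rotate the equilibrium into its zonal, nondecreasing position. The number $m^2$ is the fraction of the enstrophy carried by the solid-body mode.

Rescale the vorticity so that $Q=1$. Then $m=\int\omega Y$ with $Y=\sqrt3\,z$, and
\[
\Phi=J-\nu m,\qquad J=I-t\int\omega\,G\omega .
\]
Also $K=3+\int(s^2-\gamma s-1)^2d\mu$. So $K\geq3$, with equality exactly for two-level distributions.

Let $(t,\nu)\to(1,0)$ with $\nu\geq0$. By Theorem 1(A), all equilibria tend to the mixed state, so $m\to0$. The constants $C$ below depend only on $\mu$. We use $\int Y^4=9/5$ and the fact that $Y^2-1$ is a harmonic of degree two with squared norm $4/5$.

\medskip
\emph{Upper bound.} For small $m$ take the density $\rho=1+r$, where
\[
r=msY+\frac{m^2}2\Big(s^2-1+\frac{\gamma s}2\Big)(Y^2-1).
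\]
It has the correct marginals, and $\omega=mY+\frac34\gamma m^2(Y^2-1)$. Expanding $I=\iint(r^2/2-r^3/6+r^4/12)+O(m^5)$ gives
\[
I=\frac{m^2}2+\Big(\frac{k+2}{20}+\frac{\gamma^2}{40}\Big)m^4+O(m^5),\qquad
\int\omega\,G\omega=\frac{m^2}2+\frac{3\gamma^2}{40}m^4 .
\]
For this macrostate, therefore,
\begin{equation}
J=\frac{1-t}2m^2+\Big(\frac K{20}+o(1)\Big)m^4 . \label{trial}
\end{equation}

\emph{Lower bound.} Take an equilibrium with order parameter $m$. Its value of $J$ is at most (\ref{trial}), and so at most $Cm^2$. The function $M$ is concave and nonnegative, which gives $\|\omega\|_1=2\max M\leq4\int M\leq2m$. By Pinsker's inequality and the bound on $G$ from $L^2$ to $L^\infty$,
\[
\|\omega\|_2^2\leq CI\leq Cm^2+C\|\omega\|_1\|G\omega\|_\infty\leq Cm^2+Cm\|\omega\|_2 .
\]
Hence $\|\omega\|_2\leq Cm$.

Write $\omega=mY+\omega_\perp$, where $\omega_\perp$ contains only degrees $l\geq2$. Put $w=2tG\omega_\perp$ and $\psi=mY+w$. Then $\|w\|_\infty\leq Cm$ and $\int w\omega_\perp\geq3\|w\|_2^2/t$. It follows that
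\begin{equation}
J\geq I-\int\psi\omega+\Big(1-\frac t2\Big)m^2+\frac3{2t}\|w\|_2^2 . \label{split}
\end{equation}

Put $A(s)=\frac12(s^2-1)\int\psi^2$. This function has mean zero in every macrostate. The Gibbs variational inequality at each latitude gives
\[
\int\psi\omega-I\leq\int_0^1\log\Big(\int\exp\big(s\psi(u)-A(s)\big)\,d\mu\Big)du .
\]
Expand the right side in cumulants, using $\int\psi=0$ and $\|\psi\|_\infty\leq Cm$. It equals
\[
\frac12\int\psi^2+\frac\gamma6\int\psi^3+\frac{k-3}{24}\int\psi^4-\frac{k-1}8\Big(\int\psi^2\Big)^2+O(m^5).
\]
Here $\int\psi^2=m^2+\|w\|_2^2$, and
\[
\int\psi^3=3m^2\int(Y^2-1)w+O(m\|w\|_2^2),\qquad\Big|\int(Y^2-1)w\Big|\leq\frac2{\sqrt5}\|w\|_2 .
\]
The two quartic terms add up to $-\frac{k+2}{20}m^4+O(m^3\|w\|_2)$. So (\ref{split}) becomes
\begin{multline}
J\geq\frac{1-t}2m^2+\Big(\frac{k+2}{20}+o(1)\Big)m^4\\
+(1+o(1))\|w\|_2^2-\Big(\frac{|\gamma|}{\sqrt5}+o(1)\Big)m^2\|w\|_2 . \label{low2}
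\end{multline}
The last line is at least $-(\gamma^2/20+o(1))m^4$. Thus the equilibrium also satisfies (\ref{trial}). Comparing (\ref{low2}) with (\ref{trial}) further gives $\|w\|_2=O(m^2)$, and hence $E=m^2/4+O(m^3)$.

\medskip
\emph{The order parameter.} Let
\[
\Lambda(m)=\frac{1-t}2m^2+\frac K{20}m^4-\nu m .
\]
If $\nu>0$ or $t>1$, then $\Lambda'$ has a unique positive zero $m_*$, and
\[
\Lambda(m)-\Lambda(m_*)=\frac K{20}(m^2-m_*^2)^2+\frac\nu{2m_*}(m-m_*)^2 .
\]
Comparing the equilibrium with the trial state of amplitude $m_*$ shows that the left side is $o(m^4+m_*^4)$. Therefore $m/m_*\to1$. Restoring $Q$, we have proved the following.

\medskip
\noindent\textbf{Theorem 3:} \textit{Let $\mu$ be any compactly supported vorticity distribution with mean zero and $Q>0$, and let $K=2+k-\gamma^2\geq3$.}

(A) \textit{Let $(\beta,\Omega)\to(\beta_c,0)$, with either $\Omega>0$, or $\Omega=0$ and $\beta<\beta_c$. Then every equilibrium has $m/m_*\to1$, where $m_*$ is the positive root of}
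\[
(1-t)\,m_*+\frac K5\,m_*^3=\frac{2t\,\Omega}{\sqrt{3Q}} .
\]

(B) \textit{For $\Omega=0$ the transition is of second order. As $t\downarrow1$,}
\[
m^2\sim\frac5K(t-1),\qquad E\sim\frac{5Q}{4K}(t-1),\qquad\Phi_*\sim-\frac5{4K}(t-1)^2 .
\]
\textit{At the critical point, the specific heat $-\beta^2\,dE/d\beta$ is $0$ from the disordered side and $5/2K$ from the ordered side.}

\medskip
At $\Omega=0$ the spherical model gives $m^2=1-1/t$ \cite{Lim}. Near the transition this is the case $K=5$, which is the value for Gaussian skewness and kurtosis. Fixing the higher vorticity moments thus leaves the critical temperature and the critical exponents unchanged. It multiplies the condensate fraction near the transition by $5/K$. This factor is at most $5/3$, and the maximum is attained exactly by the two-level distributions.

\end{document}
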